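\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\D{{\mathcal D}}
\def\wh{\widehat}

\begin{document}
\title{Universality of a heat flow related to the Hausdorff--Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $u$ be a positive solution of the heat equation. Bennett, Bez and Carbery showed that the normalised $L^q$ norm of the Fourier transform of $u^{1/p}$ may decrease for small times when $q>2$ is not an even integer. We determine all the functions of time that such norms can approximate on compact intervals. For $p>1$ every positive $C^1$ function occurs, and for $p=1$ the only constraint is a complete monotonicity condition. We also prove that monotonicity returns at large times if the initial measure has enough finite moments. For $3<q<p'$ the exact order of moment required is $2p/(\lfloor q/2\rfloor+2)$.
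\end{abstract}
\maketitle

Fix $d\in\N$, write $e(x)=e^{2\pi ix}$, and set
\[
H_t(x)=t^{-d/2}e^{-\pi|x|^2/t},\qquad \wh f(\xi)=\int_{\R^d}e(-x\cdot\xi)f(x)\,dx .
\]
Measures will be positive and finite. Given $1\le p<\infty$, $1<q<\infty$ and a nonzero measure $\mu$ on $\R^d$, put $\beta=\frac d2(\frac1q-\frac1{p'})$, where $p'$ is the exponent dual to $p$, and
\[
f_\mu(t,x)=t^{\beta}(H_t*\mu)(x)^{1/p},\qquad Q_\mu(t)=\|\wh{f_\mu}(t,\cdot)\|_q .
\]
This is finite if $\mu$ has compact support, or if $2\le q\le p'$.

When $q\le p'$ is an even integer, $Q_\mu$ is nondecreasing by the heat-flow approach to the Brascamp--Lieb inequalities \cite{CLL,BCCT}. Bennett, Bez and Carbery \cite{BBC} proved that for every other $q$ with $2<q\le p'$ there is a $\mu$ such that $Q_\mu$ is strictly decreasing for small $t$. Our main result describes everything that $Q_\mu$ can do on compact intervals.

Call a $C^1$ function $F:(0,\infty)\to(0,\infty)$ \emph{attainable} if there are finitely supported measures $\mu_n$ with $Q_{\mu_n}\to F$ and $Q_{\mu_n}'\to F'$ locally uniformly.

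\begin{theorem}\label{t:main}
Let $1\le p<\infty$ and $1<q<\infty$, where $q$ is not an even integer.
\begin{enumerate}
\item[(i)] If $p>1$, then every positive $C^1$ function is attainable.
\item[(ii)] If $p=1$, then $F$ is attainable if and only if $t^{-d/2}F(t)^q$ is completely monotone.
\end{enumerate}
\end{theorem}

Thus for $p>1$ the sign of $Q_\mu'$ may be prescribed on any finite family of disjoint compact intervals. Monotonicity cannot be rescued by allowing a constant factor, nor by replacing $t^\beta$ with another weight. In the Hausdorff--Young case $q=p'$ we have $Q_{H_1*\nu}(t)=Q_\nu(t+1)$, so with smooth initial data every positive function in $C^1[0,T]$ can be approximated, up to and including $t=0$. The next theorem concerns small times, and its first part contains the result of \cite{BBC}.

\begin{theorem}\label{t:small}
Let $p$ and $q$ be as in Theorem \ref{t:main}.
\begin{enumerate}
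\item[(i)] For all $T,A>0$ there is a finitely supported $\mu$ with $Q_\mu'<0$ on $(0,T]$ and $Q_\mu(0+)>A\,Q_\mu(T)$.
\item[(ii)] There is a single compactly supported $\mu$ such that every attainable $F$ is the limit, locally in $C^1$, of $c_nQ_\mu(\lambda_nt)$ for some $c_n>0$ and $\lambda_n\to0$.
\end{enumerate}
\end{theorem}

No such freedom is available at large times. For instance, if $q=p'$ then Beckner's inequality \cite{Be} gives $Q_\mu(t)\le Q_\mu(\infty)$. It is natural to ask whether $Q_\mu$ is eventually monotone. The answer depends on the tail of $\mu$ and on the integer
\[
K=\lfloor q/2\rfloor+2 .
\]

\begin{theorem}\label{t:large}
Let $2<q\le p'$, where $q<\infty$ is not an even integer.
\begin{enumerate}
\item[(i)] If $0\le\alpha<2p/K$, then for a dense $G_\delta$ set of nonnegative densities $\mu$ in $L^1((1+|y|^\alpha)dy)$ there are arbitrarily large $t$ with $Q_\mu'(t)<0$.
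\item[(ii)] If $3<q<p'$ and $\mu$ has a finite moment of order $2p/K$, then $Q_\mu'(t)>0$ for all large $t$, unless $\mu$ is a point mass.
\item[(iii)] If all moments of $\mu$ are finite, then either $Q_\mu$ is constant or $Q_\mu'(t)>0$ for all large $t$.
\end{enumerate}
\end{theorem}

For $3<q<p'$ this identifies the threshold, including its endpoint. For $2<q\le3$ and $q<p'$ our proof shows that a moment of any order greater than $2p/q$ suffices. We have not determined the exact moment condition when $q<3$ or $q=p'$, nor the endpoint when $q=3$.

We use two devices from \cite{BBC}: the binomial expansion of a three-term polynomial, which is in the spirit of Hardy and Littlewood \cite{HL}, and the approximate additivity of $p$th roots of distant gaussians. The Riesz products of Lemma \ref{l:sample} are those of Bonami and R\'ev\'esz \cite{BR1}, who build on Mockenhaupt and Schlag \cite{MS} and on a suggestion of Tao. For $p=1$, the unboundedness of $Q_\mu(s)/Q_\mu(t)$ with $s<t$ is essentially the failure of Wiener's property for positive definite functions \cite{Sh,BR2}. What we add is a linear structure on the approximating functions, together with the identity \eqref{e:key}, which separates $p>1$ from $p=1$. The second variation used for Theorem \ref{t:large}(iii) is a familiar one; see Christ \cite{Ch}. There are different flows which are monotone and do prove Beckner's inequality; see Janson \cite{J}, Ivanisvili and Volberg \cite{IV}, and Qiu and Xiong \cite{QX}.

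\section*{Proof of Theorem \ref{t:main}}

Constants may always depend on $d,p,q$. Let $g=f_{\delta_0}$. For a certain constant $\Gamma>0$,
\begin{equation}\label{e:g}
\wh g(t,\xi)=p^{d/2}t^{d/2q}e^{-\pi pt|\xi|^2},\qquad
\int\wh g(t,\xi)^qe(x\cdot\xi)\,d\xi=\Gamma e^{-\pi|x|^2/pqt}.
\end{equation}
Translating $\mu$ does not change $Q_\mu$, and $Q_{c\mu}=c^{1/p}Q_\mu$. If $D_s\mu$ denotes the image of $\mu$ under $y\mapsto sy$, then
\begin{equation}\label{e:scale}
\wh{f_{D_s\mu}}(s^2t,\xi)=s^{d/q}\wh{f_\mu}(t,s\xi),\qquad Q_{D_s\mu}(s^2t)=Q_\mu(t).
\end{equation}

Fix a compact interval $I\subset(0,\infty)$. For functions on $I\times\R^d$ which are continuous together with their $t$-derivative, let
\[
\|G\|_*=\sup_{t,\xi}\,(1+|\xi|)^{d+1}(|G|+|\partial_tG|).
\]
Since $q>1$, the map $G\mapsto\int|G|^qd\xi\in C^1(I)$ is H\"older continuous on bounded sets. The same is true with a sum over a translated lattice in place of the integral.

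\begin{lemma}\label{l:sep}
Let $\nu_1,\dots,\nu_n$ have mass at most $R$ and support in $\{|y|\le R\}$. Let $x_1,\dots,x_n$ have mutual distances at least $L$, and put $\mu=\sum\delta_{x_j}*\nu_j$. Then
\[
\Big\|\wh{f_\mu}-\sum_je(-x_j\cdot\xi)\wh{f_{\nu_j}}\Big\|_*\le Ce^{-cL^2},
\]
where $C,c>0$ depend only on $n,R,I$.
\end{lemma}
\begin{proof}
Let $u_j=H_t*\delta_{x_j}*\nu_j$ and $u=\sum u_j$, so that $u_j\le Ce^{-c|x-x_j|^2}$. For any derivative $\partial$ in $(t,x)$, of any order, and any $\delta>0$,
\[
|\partial u_j|\lesssim(1+|x-x_j|)^Cu_j\lesssim u_j^{1-\delta}.
\]
Hence also $|\partial u|\lesssim u^{1-\delta}$, and the chain rule gives
\begin{equation}\label{e:decay}
|\partial u^{1/p}|+\sum_j|\partial u_j^{1/p}|\lesssim u^{1/2p}\lesssim\sum_je^{-c|x-x_j|^2}.
\end{equation}
The function $E=\sum u_j^{1/p}-u^{1/p}$ satisfies $0\le E\le\sum_{i\ne j}u_i^{1/p}$ for each $j$. Choosing $x_j$ nearest to $x$ shows that $E=O(e^{-cL^2})$. By \eqref{e:decay} and the inequality $\|E\|_{C^m}\lesssim\|E\|_\infty^{1/2}\|E\|_{C^{2m}}^{1/2}$, each derivative of $E$ obeys a bound of the same form. Taking the geometric mean of this bound and \eqref{e:decay} gives $\|\partial E(t,\cdot)\|_1\lesssim e^{-cL^2}$. Now take Fourier transforms.
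\end{proof}

By \eqref{e:decay}, $\wh{f_\nu}$ and $\partial_t\wh{f_\nu}$ decay rapidly in $\xi$ when $\nu$ has compact support. By dominated convergence, $\nu\mapsto Q_\nu\in C^1(I)$ is continuous under weak convergence of probability measures supported in a fixed ball.

To a finite sum $W(\xi)=\sum c_le(-x_l\cdot\xi)$ with $c_l>0$ we associate the measure $\sigma_W=\sum c_l^p\delta_{x_l}$. If the $x_l$ are $L$-separated, Lemma \ref{l:sep} gives
\begin{equation}\label{e:W}
Q_{\sigma_W*\nu}(t)^q=\int|W(\xi)|^q|\wh{f_\nu}(t,\xi)|^q\,d\xi+O(e^{-cL^2})\quad\text{in }C^1(I).
\end{equation}
The constants depend only on $I$, the number of terms, and upper bounds for the $c_l$ and for the mass and support of $\nu$. The map $t\mapsto|\wh{f_\nu}(t,\cdot)|^q$ is $C^1$ into $L^1$. So the integral in \eqref{e:W} converges in $C^1(I)$ whenever $|W|^q$ converges weak$^*$ in $L^\infty$.

We next use the hypothesis on $q$. The coefficients $a_k=\binom{q/2}{k}$ satisfy $a_0,\dots,a_{K-1}>0$ and $a_K<0$. For small $r>0$ define
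\[
P(x,y)=1+re(y)+re(x-(K-1)y),\qquad M(x)=\int_0^1|P(x,y)|^q\,dy .
\]

\begin{lemma}\label{l:P}
We have
\[
|P|^q=c(r)+2Ka_Kr^K\cos2\pi x+P_1+P_2,
\]
where $P_1$ is a combination of boundedly many characters $e(\ell x+jy)$ with $j\neq0$, $|\ell|\le K$ and bounded coefficients, and $\sum_{\ell,j}(1+\ell^2)|\wh{P_2}(\ell,j)|=O(r^{K+1})$. For small $r$, the even $1$-periodic function $M$ satisfies $M'>0$ on $(0,\frac12)$.
\end{lemma}
\begin{proof}
With $z=e(y)+e(x-(K-1)y)$ we have $|P|^q=\sum a_ka_{k'}r^{k+k'}z^k\bar z^{k'}$. Let $P_2$ consist of the terms with $k+k'>K$. A monomial in $z^k\bar z^{k'}$ has the form $e(my)e(x-(K-1)y)^\ell$ with $|m|+|\ell|\le k+k'$. It is independent of $y$ only if $m=(K-1)\ell$, which forces $k+k'\ge K|\ell|$. If also $\ell\ne0$ and $k+k'\le K$, then $\ell=\pm1$ and $(k,k')$ is $(K,0)$ or $(0,K)$. In each case the monomial occurs $K$ times. This proves the decomposition.

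The function $P_1$ contributes nothing to $M$. The contribution of $P_2$ is even and periodic, so its derivative vanishes at $0$ and $\frac12$, and its second derivative is $O(r^{K+1})$. Thus $M'(x)=4\pi K|a_K|r^K(1+O(r))\sin2\pi x$.
\end{proof}

Fix such an $r$. Let $\mathcal C$ be the closure in $C^1(I)$ of the functions $Q_\mu^q$ with $\mu$ finitely supported. It is closed under multiplication by positive constants. For $h>0$ let $\Lambda=h(\frac12+\Z)^d$.

\begin{lemma}\label{l:sample}
If $\nu$ is finitely supported, then $\sum_{\xi\in\Lambda}|\wh{f_\nu}(\cdot,\xi)|^q\in\mathcal C$.
\end{lemma}
\begin{proof}
For $J\in\N$ consider
\begin{equation}\label{e:riesz}
W_L(\xi)=\prod_{i=1}^d\prod_{j=1}^JP(\xi_i/h,L^j\xi_i).
\end{equation}
This has $3^{dJ}$ terms, with positive coefficients independent of $L$. Since $0$, $1$ and $1-K$ are distinct, its frequencies are $L/2$-separated for large $L$. Expand each factor $|P|^q$ in its absolutely convergent Fourier series. The Riemann--Lebesgue lemma then shows that $|W_L|^q\to\prod_iM(\xi_i/h)^J$ weak$^*$ as $L\to\infty$. By \eqref{e:W},
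\[
\Big(h\int_0^1M^J\Big)^{-d}\int\prod_{i=1}^dM(\xi_i/h)^J\,|\wh{f_\nu}(\cdot,\xi)|^q\,d\xi\in\mathcal C .
\]
Periodise $|\wh{f_\nu}|^q$ and its $t$-derivative over $h\Z^d$, and let $J\to\infty$. The result follows because $M$ attains its maximum only on $\frac12+\Z$.
\end{proof}

For $\eta\in\Lambda$, let $\mathcal S_\eta$ be the closed complex linear span in $C^1(I)$ of the functions $\wh{f_\nu}(\cdot,\eta)$ with $\nu$ finitely supported.

\begin{lemma}\label{l:linear}
Let $\Lambda_0\subset\Lambda$ be finite and disjoint from $-\Lambda_0$. If $G_\eta\in\mathcal S_\eta$ for each $\eta\in\Lambda_0$, then $\sum_{\eta\in\Lambda_0}|G_\eta|^q\in\mathcal C$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the closure of the restrictions of these $\wh{f_\nu}$ to $I\times\Lambda$, in the corresponding restriction of $\|\cdot\|_*$. By Lemma \ref{l:sample}, $\sum_\Lambda|G|^q\in\mathcal C$ for every $G\in\mathcal V$.

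The set $\mathcal V$ is invariant under multiplication by positive constants and, by translating $\nu$, under multiplication by $e(-x\cdot\xi)$. For $x=(n/h,0,\dots,0)$ this character equals $(-1)^n$ on $\Lambda$. Taking $n=1$ shows that $\mathcal V=-\mathcal V$. Applying Lemma \ref{l:sep} to $\nu_1+\delta_x*\nu_2$, with $n$ even and tending to infinity, shows that $\mathcal V$ is closed under addition. So $\mathcal V$ is a closed real linear space.

Consequently, for $\lambda\in\mathbb C$ and $\eta\in\Lambda$, it contains the average over $x\in[0,2/h]^d$ of
\[
2\operatorname{Re}\big(\lambda e(x\cdot\eta)\big)\,e(-x\cdot\xi)\wh{f_\nu}(t,\xi).
\]
This average equals $\lambda\wh{f_\nu}(t,\eta)$ at $\xi=\eta$, equals its conjugate at $\xi=-\eta$, and vanishes elsewhere on $\Lambda$. Taking sums and limits, $\mathcal V$ contains the function equal to $G_\eta$ at $\eta$ and $\overline{G_\eta}$ at $-\eta$ for $\eta\in\Lambda_0$, and zero elsewhere.
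\end{proof}

As $I$ is arbitrary and $F$ is positive, it is enough to show that $F^q\in\mathcal C$.

We begin with $p=1$. Here $t^{-d/2}Q_\mu(t)^q=\int e^{-\pi qt|\xi|^2}|\wh\mu(\xi)|^qd\xi$ is completely monotone, and this property passes to pointwise limits. Conversely, take $G_\eta$ in Lemma \ref{l:linear} to be a multiple of $\wh g(\cdot,\eta)$. Then $\mathcal C$ contains $t^{d/2}\sum_{\Lambda_0}c_\eta e^{-\pi qt|\eta|^2}$ for all $c_\eta\ge0$. Letting $h\to0$, it contains $t^{d/2}\sum c_je^{-s_jt}$ for all finite families $c_j,s_j\ge0$. By Bernstein's theorem the sums $\sum c_je^{-s_jt}$ approximate every completely monotone function in $C^1(I)$. This proves (ii).

Now let $p>1$. For $y\in\R^d$ put $Z_y=H_t(x-y)/H_t(x)$. Completing the square gives
\begin{equation}\label{e:key}
g(t,x)Z_y(t,x)=e^{\pi(p-1)|y|^2/t}\,g(t,x-py).
\end{equation}
Since $f_{\delta_0+\epsilon\delta_y}=g(1+\epsilon Z_y)^{1/p}$, we have
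\[
p\,\epsilon^{-1}\big(f_{\delta_0+\epsilon\delta_y}-g\big)=gZ_y+O(\epsilon e^{C|x|}g)
\]
for $t\in I$, and the same estimate holds after differentiating in $t$. Take Fourier transforms at $\eta$ and let $\epsilon\to0$. By \eqref{e:key}, $\mathcal S_\eta$ contains $e^{s/t}\wh g(t,\eta)$ for every $s\ge0$. The polynomials in $e^{1/t}$ are dense in $C^1(I)$, and $\wh g(\cdot,\eta)$ does not vanish. Hence $\mathcal S_\eta=C^1(I)$, and Lemma \ref{l:linear} with $\Lambda_0=\{\eta\}$ and $G_\eta=F$ proves (i). \qed

\section*{Proof of Theorem \ref{t:small}}

For (i) we may assume $d=1$, since tensoring $\mu$ with a point mass multiplies $Q_\mu$ by a constant. By \eqref{e:scale} it suffices to treat one value of $T$ for each $A$. Put
\[
\vartheta_t(x)=\sum_{n\in\Z}e^{-\pi n^2/pqt}e(nx).
\]
Jacobi's triple product shows that $\vartheta_t'<0$ on $(0,\frac12)$, and Poisson summation shows that $\vartheta_t(\frac12)\to0$ as $t\to\infty$. Choose $T$ and then $J$ so that
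\begin{equation}\label{e:ratio}
\int_0^1M^J\vartheta_T<A^{-q}\int_0^1M^J .
\end{equation}

Let $\mu=\sigma_{W_L}$, with $W_L$ as in \eqref{e:riesz}, $h=1$ and $L\in\N$. The Fourier coefficients $w_{L,n}$ of $|W_L|^q$ are uniformly bounded, and converge as $L\to\infty$ to the coefficients $w_n$ of $M^J$. Apply \eqref{e:W} to $D_{1/\sqrt t}\mu$ on $I=[\frac12,2]$, with $\nu=\delta_0$. Together with \eqref{e:g} and \eqref{e:scale} this gives, for $0<t\le T$,
\[
Q_\mu(t)^q=\Gamma\sum_nw_{L,n}e^{-\pi n^2/pqt}+E(t),\qquad|E|+t|E'|\le Ce^{-cL^2/t}.
\]
By \eqref{e:ratio}, $Q_\mu(0+)>AQ_\mu(T)$ for large $L$. Moreover, uniformly on $(0,T]$,
\[
t^2e^{\pi/pqt}(Q_\mu^q)'(t)\longrightarrow\frac{\pi\Gamma}{pq}\sum_{n\neq0}n^2w_ne^{-\pi(n^2-1)/pqt}.
\]
The last sum extends continuously to $[0,T]$. For $t>0$ it is a positive multiple of $\int_0^1(M^J)'\vartheta_t'$, and at $t=0$ it equals $-\frac1\pi\int_0^1(M^J)'(x)\sin2\pi x\,dx$. Both are negative by Lemma \ref{l:P}. So $Q_\mu'<0$ on $(0,T]$ for large $L$.

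For (ii), choose a countable family of finitely supported probability measures whose functions $Q$ are dense, locally in $C^1$, among those of all such measures. List the family as $\nu_1,\nu_2,\dots$, with each member occurring infinitely often. We put $\mu_0=\delta_0$ and $\mu_n=\mu_{n-1}*D_{s_n}\nu_n$, choosing $s_n$ inductively.

Write $\mu_{n-1}=\sigma_W$. As $s\to0$, $|W(\xi/s)|^q$ converges weak$^*$ to the mean value $A_n^q>0$ of the almost periodic function $|W|^q$. By \eqref{e:scale} and \eqref{e:W},
\[
Q_{\mu_{n-1}*D_s\nu_n}(s^2t)\longrightarrow A_nQ_{\nu_n}(t)
\]
locally in $C^1$. Also $\mu_{n-1}*D_s\nu_n\to\mu_{n-1}$ weakly. We may therefore choose $s_n<1/n$ so that $D_{s_n}\nu_n$ is supported in $\{|y|\le2^{-n}\}$ and
\[
\big\|A_j^{-1}Q_{\mu_n}(s_j^2\,\cdot)-Q_{\nu_j}\big\|_{C^1[1/2j,\,2j]}<1/j\qquad(1\le j\le n).
\]
The weak limit $\mu$ of the $\mu_n$ is compactly supported and satisfies the non-strict inequality for every $j$. Thus each $Q_{\nu_j}$ is a limit of the required kind. A diagonal argument gives every attainable $F$. \qed

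\section*{Proof of Theorem \ref{t:large}}

We now have $p\le q'<2$ and $K\geq3$. By the Hausdorff--Young inequality, $\Phi(f)=\|\wh f\|_q^q$ is a $C^2$ functional on real $L^{q'}$. Since $\wh g^{\,q-1}$ is a multiple of the Fourier transform of $g^{q'-1}$,
\begin{equation}\label{e:first}
\Phi'(g)\psi=q\Gamma\int g^{q'-1}\psi\Big/\int g^{q'} .
\end{equation}
A dot denotes $\partial_t$ at $t=1$, and unless $t$ is being varied all functions are evaluated at $t=1$. Put $\D(\mu)=\Phi'(f_\mu)\dot f_\mu$. By \eqref{e:scale},
\[
t\,(Q_\mu^q)'(t)=\D(D_{1/\sqrt t}\mu).
\]

With $u=H_1*\mu$, let $\langle\cdot\rangle$ denote the average in $y$ against $u(x)^{-1}H_1(x-y)d\mu(y)$. Then $\dot u/u=\pi\langle|x-y|^2\rangle-d/2$. Jensen's inequality gives $f_\mu+|\dot f_\mu|\lesssim(H_2*\mu)^{1/p}$, and a similar bound holds locally uniformly in $t$. It follows that $Q_\mu$ is $C^1$, that $f_\mu,\dot f_\mu\in L^{q'}$ depend continuously on $\mu\neq0$ in total variation, and that
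\begin{equation}\label{e:size}
\|f_\mu\|_{q'}+\|\dot f_\mu\|_{q'}\lesssim\|\mu\|^{1/p}.
\end{equation}
If $\|\mu\|\le2$, then $\langle e^{\pi|x-y|^2/2}\rangle\le2/u$, so Jensen's inequality also gives
\begin{equation}\label{e:log}
|\dot u|/u\lesssim1+\log_+(1/u).
\end{equation}

Let $\sigma$ be a probability measure on the unit ball with mean zero, let $v=\int|y|^2d\sigma$, and let $\|\tau\|\le1$. With $w=H_t*\sigma-H_t$ and $u_\lambda=H_t*(\delta_0+\tau)+\lambda w$,
\begin{equation}\label{e:interp}
f_{\sigma+\tau}-f_{\delta_0+\tau}=\frac{t^\beta}p\int_0^1u_\lambda^{1/p-1}w\,d\lambda .
\end{equation}
Taylor's theorem gives $|w|+|\dot w|\lesssim ve^{C|x|}H_1$. Also $u_\lambda\gtrsim e^{-C|x|}H_1$, so $|\dot u_\lambda|/u_\lambda\lesssim1+|x|^2$ by \eqref{e:log}. Therefore
\begin{equation}\label{e:core}
|f_{\sigma+\tau}-f_{\delta_0+\tau}|+|\dot f_{\sigma+\tau}-\dot f_{\delta_0+\tau}|\lesssim v\,e^{C|x|}g .
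\end{equation}

We can now prove (i). The set of nonzero densities for which $Q_\mu'(t)<0$ for some $t>n$ is open. By Baire's theorem it suffices to show that its closure contains every compactly supported density $\nu$. We may suppose that $\nu$ has mass one and mean zero. Fix $\gamma$ with $\alpha/p<\gamma<2/K$, and for small $s$ take
\[
r=s^\gamma,\qquad L=\log(1/s),\qquad W(\xi)=P(\xi_1,L\xi_1),\qquad\mu=\nu*D_{1/s}\sigma_W .
\]
The distance from $\mu$ to $\nu$ is $O(r^p(L/s)^\alpha)$, which tends to zero. Apply \eqref{e:W}, then \eqref{e:core} with $\sigma=D_s\nu$ and $\tau=0$, and finally Lemma \ref{l:P} and \eqref{e:g}. Since $e^{-cL^2}=O(s^2)$, we obtain
\begin{align*}
\D(D_s\mu)&=\frac d{dt}\Big|_{t=1}\int|W|^q\,\wh g^{\,q}+O(s^2)\\
&=\frac{2\pi K\Gamma}{pq}e^{-\pi/pq}a_Kr^K+O(r^{K+1})+O(s^2).
\end{align*}
As $a_K<0$ and $s^2=o(r^K)$, we have $Q_\mu'(s^{-2})<0$ for small $s$. This proves (i).

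For (ii) we weigh a gain from the central part of $\mu$ against a loss from its tail.

\begin{lemma}\label{l:gain}
Let $q<p'$. There are $\rho\in(0,\frac12)$ and $c>0$ such that
\[
\D(\sigma+\tau)\ge\D(\delta_0+\tau)+c\int|y|^2d\sigma
\]
whenever $\|\tau\|\le\rho$ and $\sigma$ is a probability measure on $\{|y|\le2\rho\}$ with mean zero.
\end{lemma}
\begin{proof}
Consider sequences $\sigma_n,\tau_n$ corresponding to $\rho_n\to0$, with variances $v_n>0$. Pass to a subsequence along which $v_n^{-1}\int y_iy_j\,d\sigma_n$ converges to a matrix $(C_{ij})$ of trace one. By \eqref{e:interp}, \eqref{e:core} and dominated convergence,
\[
v_n^{-1}(f_{\sigma_n+\tau_n}-f_{\delta_0+\tau_n})\longrightarrow\psi=\frac g{2p}\sum_{i,j}C_{ij}\Big(\frac{4\pi^2x_ix_j}{t^2}-\frac{2\pi\delta_{ij}}t\Big)
\]
in $L^{q'}$, together with the time derivative. Also $(f_{\delta_0+\tau_n},\dot f_{\delta_0+\tau_n})\to(g,\dot g)$. Since $\Phi$ is $C^2$, it follows that $v_n^{-1}(\D(\sigma_n+\tau_n)-\D(\delta_0+\tau_n))$ tends to the time derivative of $\Phi'(g)\psi$. By \eqref{e:first},
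\[
\Phi'(g)\psi=-\frac{\pi q\Gamma}{pt}\Big(1-\frac p{q'}\Big).
\]
Its derivative at $t=1$ is a positive constant independent of the subsequence, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:loss}
Let $q<p'$, and let $K-1\le\kappa\le K$ with $\kappa<q$. If $\|\tau\|\le1$ and $\tau$ is supported in $\{|y|\ge\rho\}$, where $\rho>0$, then
\[
\D(\delta_0+\tau)\ge-C_{\rho,\kappa}\|\tau\|^{\kappa/p}.
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $\tau$ is nonzero and compactly supported. Write
\[
f=f_{\delta_0+\tau},\quad\varphi=f_\tau,\quad E=g+\varphi-f,\quad\omega=\min(g,\varphi),\quad\epsilon=\|\tau\|^{1/p}.
\]
For $A>0$ and $z\in\mathbb C$ let
\[
\Theta_j(A,z)=|A+z|^q-\sum_{k+k'<j}a_ka_{k'}A^{q-k-k'}z^k\bar z^{k'} .
\]
At every time we then have
\begin{equation}\label{e:split}
\begin{split}
\Phi(f)={}&(1-q)\Gamma+\Phi'(g)f+\sum_{2\le k+k'<K}a_ka_{k'}\int\wh g^{\,q-k-k'}\wh\varphi^{\,k}\overline{\wh\varphi}^{\,k'}\\
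&+\int\Theta_K(\wh g,\wh\varphi)+\int\big(\Theta_2(\wh g,\wh\varphi-\wh E)-\Theta_2(\wh g,\wh\varphi)\big).
\end{split}
\end{equation}
We differentiate each term. The sum has positive coefficients and $K-1<q$, so its derivative is nonnegative by Lemma \ref{l:BL} in the Appendix. The same lemma, applied to $\delta_0+\tau$, shows that the derivative of $\Phi'(g)f$ is at least a positive multiple of
\begin{equation}\label{e:pos}
\int g^{q'-1}f\langle|y|^2\rangle\ge\rho^2\int g^{q'-1}f^{1-p}\varphi^p\gtrsim\rho^2\|\omega\|_{q'}^{q'}.
\end{equation}
In the last step we used $f\le2\max(g,\varphi)$ and $p\le q'$.

Put $\theta=\min(1,q-\kappa)$. By homogeneity, and by considering small and large $|z|/A$ separately,
\begin{align*}
|\nabla_z\Theta_K|&\lesssim(A+|z|)^{q-\kappa}|z|^{\kappa-1},&
A|\partial_A\Theta_K|&\lesssim A^\theta(A+|z|)^{q-\kappa-\theta}|z|^\kappa,\\
|\nabla_z\Theta_2|&\lesssim(A+|z|)^{q-2}|z|,&
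A|\partial_A\nabla_z\Theta_2|&\lesssim A^\theta(A+|z|)^{q-2-\theta}|z|,
\end{align*}
and $|\nabla_z^2\Theta_2|\lesssim(A+|z|)^{q-2}$. We have $|\partial_t\wh g|\lesssim(1+|\xi|^2)\wh g$, and $G=(1+|\xi|^2)^{1/\theta}\wh g$ lies in $L^q$. Let $Z=|\wh\varphi|+|\partial_t\wh\varphi|+|\wh E|$. Since $0\le E\le\omega$, \eqref{e:size} gives $\|Z\|_q\lesssim\epsilon$. By the mean value theorem, the derivatives of the last two integrands in \eqref{e:split} are bounded by multiples of
\[
(G+Z)^{q-\kappa}Z^\kappa\qquad\text{and}\qquad(G+Z)^{q-2}Z\,(|\wh E|+|\partial_t\wh E|).
\]
By the H\"older and Hausdorff--Young inequalities, their total contribution is
\begin{equation}\label{e:err}
O\big(\epsilon^\kappa+\epsilon(\|E\|_{q'}+\|\dot E\|_{q'})\big).
\end{equation}

It remains to estimate $\dot E$. With $u_\tau=H_t*\tau$,
\[
\dot E=\beta E+\frac{\dot H}{pH}\,g\big(1-(g/f)^{p-1}\big)+\frac{\dot u_\tau}{pu_\tau}\,\varphi\big(1-(\varphi/f)^{p-1}\big).
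\]
As $p-1\le1$, we have $0\le g(1-(g/f)^{p-1})\le g(f-g)/f\le\omega$, and likewise with $\varphi$ in place of $g$. By \eqref{e:log} and $\omega\le g\le1$, for any $\delta\in(0,\frac12)$,
\[
E+|\dot E|\lesssim\omega\big(1+\log(1/\omega)\big)\lesssim\omega^{1-2\delta}g^\delta .
\]
Since $\kappa<q$, we may take $1-2\delta=q'/\kappa'$. H\"older's inequality then gives $\|E\|_{q'}+\|\dot E\|_{q'}\lesssim\|\omega\|_{q'}^{q'/\kappa'}$. By Young's inequality, \eqref{e:err} is at most an arbitrarily small multiple of $\|\omega\|_{q'}^{q'}$ plus $O(\epsilon^\kappa)$. The first part is absorbed by \eqref{e:pos}.
\end{proof}

Let $q<p'$ and let $\kappa$ be as in Lemma \ref{l:loss}. Suppose that $\mu$ has a finite moment of order $2p/\kappa$ and is not a point mass. Split $D_{1/\sqrt t}\mu$ into its restrictions to $\{|y|\le\rho\}$ and the complement, with $\rho$ from Lemma \ref{l:gain}. As $t\to\infty$, the mass of the first part tends to $\|\mu\|$, and its barycentre tends to $0$ by dominated convergence. Normalise and translate so that this part has mass one and mean zero. For large $t$ we obtain a measure $\sigma+\tau$ as in Lemma \ref{l:gain}, with $\tau$ supported in $\{|y|\ge\rho/2\}$, and
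\[
\int|y|^2d\sigma\ge c_\mu/t,\qquad\|\tau\|=o(t^{-p/\kappa}).
\]
The two lemmas give $\D(\sigma+\tau)\ge c\,c_\mu/t-o(1/t)$, so $Q_\mu'(t)>0$ for large $t$. If $q>3$ then $K<q$, and $\kappa=K$ proves (ii). If $q\le3$ we may take any $\kappa\in[2,q)$. In particular (iii) holds for $q<p'$.

Finally, we prove (iii) for $q=p'$. Let $\mu$ be a probability measure with mean zero, covariance matrix $\Sigma$ and all moments finite. Put $s=t^{-1/2}$, $B_s=(\mathrm{Id}+2\pi s^2\Sigma)^{1/2}$ and
\[
u_s(x)=\det B_s\int H_1(B_sx-sy)\,d\mu(y),\qquad f_s=u_s^{1/p}.
\]
Since $q=p'$, $\Phi$ is invariant under $L^p$-normalised linear changes of variable, so $Q_\mu(t)^q=\Phi(f_s)$.

For each $r\ge1$, the map $s\mapsto u_s^{1/r}$ is $C^\infty$ from $[-1,1]$ to $L^r$. Indeed, the chain rule and Jensen's inequality give
\[
|\partial_s^nu_s^{1/r}|^r\lesssim\int(1+|x|+|y|)^{2nr}H_1(B_sx-sy)\,d\mu(y),
\]
and the integral in $x$ of the right side is bounded uniformly in $s$.

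If $\mu$ is gaussian, possibly degenerate, then $u_s=H_1$ and $Q_\mu$ is constant. Otherwise, as gaussians are determined by their moments, there is a nonzero real homogeneous polynomial $\mathcal P$ of degree $k\ge3$ such that
\[
\wh\mu(\xi)=e^{-2\pi^2\xi\cdot\Sigma\xi}\big(1+\mathcal P(-2\pi i\xi)+O(|\xi|^{k+1})\big)\qquad(\xi\to0).
\]
Since $\wh{u_s}(\xi)=e^{-\pi|B_s^{-1}\xi|^2}\wh\mu(sB_s^{-1}\xi)$, the Taylor series of $u_s$ begins $H_1(1+s^k\psi)$, where $\psi=\mathcal P(\partial_y)Z_y|_{y=0}\ne0$. Hence
\begin{equation}\label{e:taylor}
u_s^{1/r}=H_1^{1/r}(1+s^k\psi/r)+O(s^{k+1})\quad\text{in }L^r,
\end{equation}
and this expansion may be differentiated in $s$. Let $N=\int\psi^2H_1>0$.

Here $g^p=H_1$, $f_s^{p-1}=u_s^{1/q}$ and $\int f_s^{p-1}\partial_sf_s=0$. So \eqref{e:first} and \eqref{e:taylor} give
\[
\Phi'(g)\partial_sf_s=q\Gamma\int(H_1^{1/q}-u_s^{1/q})\,\partial_sf_s=-\frac{k\Gamma N}p\,s^{2k-1}+O(s^{2k}).
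\]
Since $\Phi$ is $C^2$,
\[
(\Phi'(f_s)-\Phi'(g))\partial_sf_s=\frac k{p^2}s^{2k-1}\big(\Phi''(g)[g\psi,g\psi]+o(1)\big).
\]
By \eqref{e:g}, \eqref{e:key} and $p/q=p-1$,
\[
\int\wh g^{\,q-2}\,\wh{gZ_y}\,\overline{\wh{gZ_z}}=\Gamma e^{2\pi(p-1)y\cdot z},\qquad\text{while}\qquad\int Z_yZ_zH_1=e^{2\pi y\cdot z}.
\]
Applying $\mathcal P(\partial_y)\mathcal P(\partial_z)$ at $y=z=0$ yields
\[
\Phi''(g)[g\psi,g\psi]\le q(q-1)\int\wh g^{\,q-2}|\wh{g\psi}|^2=q(q-1)(p-1)^k\Gamma N=p(p-1)^{k-2}\Gamma N .
\]
Altogether,
\[
\frac d{ds}\Phi(f_s)\le-\frac{k\Gamma N}p\,s^{2k-1}\big(1-(p-1)^{k-2}+o(1)\big).
\]
As $k\ge3$ and $1<p<2$, this is negative for small $s>0$. Thus $Q_\mu'(t)>0$ for large $t$. \qed

\section*{Appendix: The positive terms}

The following is an instance of the heat-flow monotonicity of Brascamp--Lieb forms established in \cite{BCCT}. We give the calculation because we also need the lower bound when $n=1$.

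\begin{lemma}\label{l:BL}
Let $1\le p<q'$, let $k,k'\geq0$ be integers with $1\le n=k+k'<q$, and let $\nu$ be compactly supported. Then
\[
T(t)=\int\wh g^{\,q-n}\wh{f_\nu}^{\,k}\overline{\wh{f_\nu}}^{\,k'}d\xi
\]
satisfies $\dot T\ge0$. If $n=1$, then $\dot T\gtrsim\int g^{q'-1}f_\nu\langle|y|^2\rangle\,dx$, where the average is formed with $\nu$.
\end{lemma}
\begin{proof}
Let $\varepsilon_i=1$ for $i\le k$ and $\varepsilon_i=-1$ for $k<i\le n$. Put $z=\sum\varepsilon_ix_i$ and $\chi(z)=e^{-\pi|z|^2/p(q-n)}$. By \eqref{e:g} and \eqref{e:scale}, $T(t)$ is a positive constant multiple of
\[
\int\chi(z)\prod_{i=1}^nf_{D_{1/\sqrt t}\nu}(1,x_i)\,dx_1\cdots dx_n .
\]
Write $f=f_\nu(1,\cdot)$, $b=\langle y\rangle$ and $V=\langle|y|^2\rangle-|b|^2\ge0$. Direct differentiation gives
\[
\nabla f=\frac{2\pi}p(b-x)f,\qquad\operatorname{div}b=2\pi V,\qquad
\frac d{dt}\Big|_{t=1}f_{D_{1/\sqrt t}\nu}(1,\cdot)=\frac\pi p\big(V+(b-x)\cdot b\big)f .
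\]
Let $\mathbb E$ denote integration against $\chi(z)\prod f(x_i)$, and put
\[
b_i=b(x_i),\qquad X_i=\mathbb E\,V(x_i),\qquad Y_i=\mathbb E\,(b_i-x_i)\cdot b_i .
\]
Then $\dot T$ is a positive constant multiple of $X+Y$, where $X=\sum X_i$ and $Y=\sum Y_i$. Integration by parts in $x_i$, and in $x_j$ for $j\ne i$, gives
\[
pX_i+Y_i=\frac1{q-n}\,\mathbb E\,\varepsilon_ib_i\cdot z=\mathbb E\,\varepsilon_ib_i\cdot\varepsilon_j(b_j-x_j).
\]
So $B=\sum\varepsilon_ib_i$ satisfies
\[
\mathbb E\,B\cdot z=(q-n)(pX+Y),\qquad\mathbb E\,B\cdot(B-z)=Y+(n-1)(pX+Y).
\]
Adding these and rearranging,
\[
X+Y=\frac1q\,\mathbb E|B|^2+\Big(1-\frac p{q'}\Big)X\ge0 .
\]
When $n=1$ we have $\chi=g^{q'-1}$ and $|B|^2+V=\langle|y|^2\rangle$, which gives the second assertion.
\end{proof}

\end{document}
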